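\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\cN}{\mathcal N}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Sharp Entropy Bounds for the Coherent States\\[2mm]
of Generalized Laguerre Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}
\begin{abstract}
The resolution of unity for the coherent states of the Laguerre
Hamiltonian, with spectrum $n(n+\al)$, fixes the integral of every
Husimi function. We extend this identity to a sharp inequality for
every positive power of the Husimi function. For the Barut-Girardello
states with $\al\ge-\frac12$ we find the optimal constants and show
that the ground state is the only extremal state. In particular it is
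the unique minimizer of the Wehrl entropy, with a remainder of optimal
order. This is Lieb's theorem for a family of coherent states that is
not a group orbit. The same bounds hold for the Gazeau-Klauder states,
for all $\al\ge-\frac12$ if the action variable is complex and for
irrational $\al$ in this range if it is real. The results are compared
with the known ones for Klauder-Perelomov states.
\end{abstract}
\end{titlepage}

\section{Introduction}
Coherent states go back to Schr\"odinger's work on the harmonic
oscillator \cite{sch}. Their main generalizations are due to Barut and
Girardello \cite{bg}, to Gazeau and Klauder \cite{gk}, and to Klauder
and Perelomov \cite{per}. Jellal \cite{jel} worked out all three for a
Hamiltonian whose eigenfunctions are the generalized Laguerre
functions, and obtained their overlaps and resolutions of unity. The
same spectrum occurs for the infinite well and the P\"oschl-Teller
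potentials \cite{ant}. Recent work on these states includes
\cite{pop,ako}.

A resolution of unity turns each quantum state into a probability
density on phase space, its Husimi function. It does not say how
concentrated this density can be. For the oscillator, Wehrl \cite{weh}
conjectured and Lieb \cite{lie} proved that its entropy is at least
one. Lieb found the sharp bound on the integral of each power $p>1$,
and Carlen \cite{car} treated $0<p<1$ and the cases of equality.
Analogous theorems were proved by Lieb and Solovej for $SU(2)$
\cite{ls} and by Kulikov for $SU(1,1)$ \cite{kul,fra}. Recent
preprints treat all compact connected semisimple groups \cite{zha} and
$SU(m,1)$ \cite{kal}, and a remainder term for the oscillator is given
in \cite{fnt}.

All these results concern the Klauder-Perelomov construction, in which
a group acts transitively on the coherent states. The isoperimetric
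method of \cite{kul} has also been carried over to other geometries
\cite{knot,wz}. The latest bounds of this kind \cite{wz} use the area
of a Hessian metric of nonpositive curvature, and they are attained
only when the curvature is constant. They do not apply to the
Barut-Girardello states, whose metric is positively curved at the
origin and whose resolution of unity uses a measure different from the
area. To our knowledge, no sharp entropy bound has been obtained for
the Barut-Girardello or Gazeau-Klauder states of \cite{jel}.

Here we prove such bounds, for the entropy and for all powers $p>0$.
They are stated in (\ref{main1})--(\ref{main3}), and the resolution of
unity of \cite{jel} is their case $p=1$. The proof combines dilations
of polynomials, the Hardy-Stein identity and H\"older's inequality.
This combination was used by Llinares \cite{lli} for Hardy spaces,
where the argument is completed by Kulikov's theorem. We complete it
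instead by an induction that lowers the degree and raises $\al$ by one
at each step. This is made possible by two comparisons between the
parameters $\al$ and $\al+1$, equations (\ref{tail}) and (\ref{Rmon}).

In section 2 we recall the Hamiltonian and prove the inequality for
the weight functions that drives the induction. Section 3 contains the
main result, for the Barut-Girardello states, together with its proof
and consequences. Section 4 transfers it to the Gazeau-Klauder states,
and section 5 compares it with the Klauder-Perelomov case. The last
section lists what remains open.

\section{Hamiltonian and weight functions}
For $\al>-1$ the generalized Laguerre functions
\begin{equation}
\psi_n^\al(x)=\sqrt{\frac{n!\,x^{\al+1}e^{-x}}{\Ga(n+\al+1)}}\;
L_n^\al(x),\qquad n=0,1,2,\dots
\end{equation}
form an orthonormal basis of $L^2((0,\infty),dx/x)$. Let $N$ be the
number operator, $N\psi_n^\al=n\psi_n^\al$. Up to a sign, the lowering
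operator of \cite{jel} acts as
$A^-\psi_n^\al=\sqrt{e_n}\,\psi_{n-1}^\al$. With $A^+$ its adjoint,
the Hamiltonian and its eigenvalues are
\begin{equation}
H=A^+A^-=N(N+\al),\qquad e_n=n(n+\al).
\end{equation}

The coherent states are built from three functions of $J>0$. Since the
parameter will vary, we call it $\be$:
\begin{align}
F_\be(J)&=\sum_{n=0}^\infty\frac{J^n}{n!\,\Ga(n+\be+1)}
=J^{-\be/2}I_\be(2\sqrt J),\\
w_\be(J)&=\int_0^\infty s^{\be-1}e^{-s-J/s}\,ds
=2J^{\be/2}K_\be(2\sqrt J),\\
k_\be(J)&=F_\be(J)\,w_\be(J)=2I_\be(2\sqrt J)K_\be(2\sqrt J).
\end{align}
The series and the integral give at once
\begin{equation}
F_\be'=F_{\be+1},\qquad w_{\be+1}'=-w_\be,\qquad
\int_0^\infty J^nw_\be(J)\,dJ=n!\,\Ga(n+\be+1).\label{basic}
\end{equation}
From now on $\al,\be\ge-\frac12$.

We need two known facts about Bessel functions. For $x>0$ and $a\ge0$
put
\begin{equation}
\varphi_\be(x)=\frac{I_{\be+1}(x)}{I_\be(x)},\qquad
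\chi_\be(x)=\frac{K_\be(x)}{K_{\be+1}(x)},\qquad
b_a(x)=\frac{x}{a+\sqrt{a^2+x^2}}.
\end{equation}
Note that $b_a(x)$ is a decreasing function of $a/x$. The first fact
is the set of bounds \cite{amo,seg,ras}
\begin{equation}
b_{\be+1}<\varphi_\be<b_{\be+1/2}\le\chi_\be
\quad(\be\ge-\tfrac12),\qquad\quad
\chi_\be<b_\be\quad(\be>0).\label{amos}
\end{equation}
The recurrence relations give
$\varphi_\be'=1-\varphi_\be^2-(2\be+1)\varphi_\be/x$. The right side,
as a polynomial in $\varphi_\be$, has the positive root
$b_{\be+1/2}$. Hence $\varphi_\be$ is increasing.

The second fact is formula 6.653.1 of \cite{gra},
\[
\int_0^\infty e^{-v/2-(a^2+b^2)/2v}\,I_\be(ab/v)\,\frac{dv}{v}
=2I_\be(a)K_\be(b),\qquad 0<a<b,\quad\be>-1.
\]
Let $a,b\to2\sqrt J$ with $ab=4J$ fixed, and put $t=4J/v$. By monotone
convergence,
\begin{equation}
k_\be(J)=\int_0^\infty e^{-t-2J/t}\,I_\be(t)\,\frac{dt}{t}.
\label{kint}
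\end{equation}

Consider the ratio $r=k_{\be+1}/k_\be$. By (\ref{kint}), $r(J)$ is the
mean of $\varphi_\be$ for the probability measure
$dP_J(t)=k_\be(J)^{-1}e^{-t-2J/t}I_\be(t)\,dt/t$. Its derivative is
therefore the covariance of the increasing functions $\varphi_\be(t)$
and $-2/t$:
\begin{equation}
r'(J)=\iint\big(\varphi_\be(t)-\varphi_\be(s)\big)
\Big(\frac1s-\frac1t\Big)\,dP_J(s)\,dP_J(t)\ge0.\label{rmon}
\end{equation}

Now fix $p>0$, $p\neq1$, and define
\begin{equation}
W_\be=F_\be^{-p}\,k_\be,\qquad
V_\be(J)=\int_J^\infty W_\be(J')\,dJ',\qquad
U_\be=W_\be^{1-1/p}\,W_{\be+1}^{1/p}.
\end{equation}
The weight $W_\be$ is integrable at $J=0$. At infinity both $W_\be$
and $U_\be$ behave like $e^{-2p\sqrt J}$ times a power of $J$. We
claim that
\begin{equation}
pV_\be\le U_\be\quad(p>1),\qquad\quad
pV_\be\ge U_\be\quad(0<p<1).\label{tail}
\end{equation}
To see this, write $U_\be=F_\be^{1-p}\,w_{\be+1}\,r^{1/p-1}$. From
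(\ref{basic}),
\[
-\big(F_\be^{1-p}w_{\be+1}\big)'
=F_\be^{-p}\big[k_\be+(p-1)k_{\be+1}\big]
=W_\be\,[1+(p-1)r].
\]
With $\kappa=1-1/p$ this gives
\begin{equation}
-U_\be'=pW_\be\,\frac{1+\kappa(r-1)}{r^\kappa}
+\kappa\,U_\be\,\frac{r'}{r}.\label{Uprime}
\end{equation}
If $p>1$, then $0<\kappa<1$ and $r^\kappa\le1+\kappa(r-1)$ by
concavity. The last term of (\ref{Uprime}) is nonnegative by
(\ref{rmon}), so $-U_\be'\ge pW_\be$. If $p<1$, then $\kappa<0$, the
function $r^\kappa$ is convex and the last term is nonpositive, so
$-U_\be'\le pW_\be$. Integration from $J$ to infinity proves
(\ref{tail}).

\section{Barut-Girardello coherent states}
The normalized eigenvectors of $A^-$ are
\begin{equation}
\ket{z,\al}=F_\al(|z|^2)^{-1/2}\sum_{n=0}^\infty
\frac{z^n}{\sqrt{n!\,\Ga(n+\al+1)}}\,\ket{\psi_n^\al},
\qquad z\in\mathbb C.
\end{equation}
The moments in (\ref{basic}) give their resolution of unity
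\cite{bg,jel},
\begin{equation}
\int\ket{z,\al}\bra{z,\al}\,d\mu=1,\qquad
d\mu=k_\al(|z|^2)\,\frac{d^2z}{\pi}.\label{ru}
\end{equation}
A density operator $\si$ has populations
$\si_n=\bra{\psi_n^\al}\si\ket{\psi_n^\al}$ and Husimi function
$u_\si(z)=\bra{z,\al}\si\ket{z,\al}$, with $0\le u_\si\le1$. We study
the quantities
\begin{equation}
\|u_\si\|_p=\Big(\int u_\si^p\,d\mu\Big)^{1/p},\qquad
S(\si)=-\int u_\si\ln u_\si\,d\mu,\label{func}
\end{equation}
allowing the value $+\infty$. The second is the Wehrl entropy.
Equation (\ref{ru}) says exactly that $\|u_\si\|_1=1$ for all $\si$.

For the ground state with parameter $\be$, the Husimi function is
$e^{-\tau_\be(|z|^2)}$, where
\begin{equation}
\tau_\be(J)=\ln\big[\Ga(\be+1)F_\be(J)\big]
=\ln\sum_{n=0}^\infty\frac{J^n}{n!\,(\be+1)_n}.\label{tau}
\end{equation}
The corresponding values of (\ref{func}) are
\begin{equation}
C_p(\be)=\Big(\int_0^\infty e^{-p\tau_\be}k_\be\,dJ\Big)^{1/p},\qquad
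S_0(\be)=\int_0^\infty\tau_\be\,e^{-\tau_\be}k_\be\,dJ.\label{const}
\end{equation}

Our main result is the following. {\em For every $\al\ge-\frac12$ and
every density operator $\si$,}
\begin{align}
\|u_\si\|_p&\le\sum_{n=0}^\infty\si_n\,C_p(\al+n)\le C_p(\al),
&&1<p<\infty,\label{main1}\\
\|u_\si\|_p&\ge\sum_{n=0}^\infty\si_n\,C_p(\al+n)\ge C_p(\al),
&&0<p<1,\label{main2}\\
S(\si)&\ge\sum_{n=0}^\infty\si_n\,S_0(\al+n)\ge S_0(\al).
\label{main3}
\end{align}
{\em In each line the two outer members are equal if and only if
$\si=\ket{\psi_0^\al}\bra{\psi_0^\al}$.}

We first prove the left inequalities in (\ref{main1}) and
(\ref{main2}). We then compare the constants, and finally pass to the
entropy.

To a unit vector $\ket\Psi=\sum_nc_n\ket{\psi_n^\al}$ we attach the
entire function
\begin{equation}
f(z)=\sum_{n=0}^\infty a_nz^n,\qquad
a_n=\frac{\bar c_n}{\sqrt{n!\,\Ga(n+\al+1)}}.\label{f}
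\end{equation}
Its Husimi function is $u_\Psi(z)=|f(z)|^2/F_\al(|z|^2)$. Define
\begin{equation}
\cN_\be(f)=\Big(\int|f(z)|^{2p}\,W_\be(|z|^2)\,
\frac{d^2z}{\pi}\Big)^{1/p}.
\end{equation}
Then $\|u_\Psi\|_p=\cN_\al(f)$ and $\cN_\be(1)=\Ga(\be+1)C_p(\be)$.
For pure states, the left inequality in (\ref{main1}) is thus the case
$\be=\al$ of
\begin{equation}
\cN_\be\Big(\sum_na_nz^n\Big)\le\sum_n n!\,|a_n|^2\,\cN_{\be+n}(1),
\qquad p>1,\label{poly}
\end{equation}
and the one in (\ref{main2}) is the reverse inequality for $p<1$.

We prove both for polynomials, by induction on the degree and for all
$\be\ge-\frac12$ at once. For constants there is equality. Let $f$
have degree $d\ge1$, and let
\[
M_f(J)=\frac1{2\pi}\int_0^{2\pi}|f(\sqrt Je^{i\theta})|^{2p}\,d\theta.
\]
The Hardy-Stein identity \cite{ste,lli}, valid for every entire $f$
and every $p>0$, states that
\begin{equation}
JM_f'(J)=p^2\int_{|z|^2<J}|f|^{2p-2}|f'|^2\,\frac{d^2z}{\pi}.
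\label{hs}
\end{equation}
For $0\le t\le1$ put $f_t(z)=f(\sqrt t\,z)$ and $y(t)=\cN_\be(f_t)$,
so that
\[
y(t)^p=\int_0^\infty M_f(tJ)\,W_\be(J)\,dJ.
\]
The functions $M_f(J)$ and $JM_f'(J)$ are continuous on $[0,\infty)$
and grow polynomially. Hence $y$ is continuous on $[0,1]$. For $t>0$
it is positive, and we may differentiate under the integral. Applying
(\ref{hs}) to $f_t$ and exchanging the integrations, we find
\begin{equation}
t\,y'(t)=y(t)^{1-p}\int|f_t|^{2p-2}|f_t'|^2\;pV_\be(|z|^2)\,
\frac{d^2z}{\pi},\label{yprime}
\end{equation}
where $f_t'$ is the derivative in $z$.

Let $p>1$. By (\ref{tail}) and H\"older's inequality, the integral in
(\ref{yprime}) is at most
\begin{equation}
\int\big(|f_t|^{2p}W_\be\big)^{1-1/p}
\big(|f_t'|^{2p}W_{\be+1}\big)^{1/p}\,\frac{d^2z}{\pi}
\le y(t)^{p-1}\,\cN_{\be+1}(f_t').\label{holder}
\end{equation}
The polynomial $f_t'=\sum_{n\ge1}na_nt^{n/2}z^{n-1}$ has degree $d-1$.
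The induction hypothesis, with parameter $\be+1$, therefore gives
\begin{equation}
t\,y'(t)\le\cN_{\be+1}(f_t')
\le\sum_{n=1}^d n\,t^n\;n!\,|a_n|^2\,\cN_{\be+n}(1).\label{step}
\end{equation}
Divide by $t$ and integrate over $(0,1)$. Since
$y(0)=|a_0|^2\cN_\be(1)$, the result is (\ref{poly}).

For $p<1$ each of these steps is reversed. We use the second half of
(\ref{tail}), and we replace H\"older's inequality by
\[
\int A^{1-1/p}B^{1/p}\ge\Big(\int A\Big)^{1-1/p}\Big(\int B\Big)^{1/p}.
\]
This is Jensen's inequality for the convex function $x^{1/p}$, applied
to $B/A$ with the weight $A=|f_t|^{2p}W_\be$, which is positive almost
everywhere. This completes the induction.

Now let $\ket\Psi$ be any unit vector. For $p>1$ we apply
(\ref{poly}) to the Taylor polynomials of $f$ and use Fatou's lemma.
For $p<1$ fix $t<1$. By the Cauchy-Schwarz inequality, every Taylor
polynomial of $f_t$ has squared modulus at most $F_\al(t|z|^2)$, and
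$F_\al(tJ)^pW_\al(J)$ is integrable. Also, $M_f$ is nondecreasing by
(\ref{hs}). Dominated convergence then gives
\[
\cN_\al(f)\ge\cN_\al(f_t)\ge\sum_nt^n|c_n|^2\,C_p(\al+n),
\]
and we let $t\to1$.

A general $\si$ is a countable convex combination of pure states, and
$u_\si$ and $\si_n$ are linear in $\si$. On nonnegative functions,
$\|\cdot\|_p$ is convex for $p>1$ and concave for $p<1$, by
Minkowski's inequality and its reverse. This proves the left
inequalities in (\ref{main1}) and (\ref{main2}).

We turn to the constants. The function $\tau_\be$ increases from $0$
to $\infty$. Given $s>0$, let $J$ be the solution of $\tau_\be(J)=s$,
put $x=2\sqrt J$, and define
\begin{equation}
R_\be(s)=F_\be(J)\,w_{\be+1}(J)=xI_\be(x)K_{\be+1}(x)
=\frac1{1+\varphi_\be(x)\chi_\be(x)}.\label{R}
\end{equation}
The last equality is the Wronskian relation
$I_\be K_{\be+1}+I_{\be+1}K_\be=1/x$. By (\ref{basic}), the
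probability measure $e^{-\tau_\be}k_\be\,dJ=w_\be\,dJ/\Ga(\be+1)$
gives the set $\{\tau_\be>s\}$ the mass
\[
\frac{w_{\be+1}(J)}{\Ga(\be+1)}=e^{-s}R_\be(s).
\]
The numbers $C_p(\be)^p$ and $S_0(\be)$ are the means of
$e^{-(p-1)\tau_\be}$ and of $\tau_\be$ for this measure. Hence
\begin{equation}
C_p(\be)^p=1-(p-1)\int_0^\infty e^{-ps}R_\be(s)\,ds,\qquad
S_0(\be)=\int_0^\infty e^{-s}R_\be(s)\,ds.\label{layer}
\end{equation}

We claim that
\begin{equation}
R_{\be+1}(s)>R_\be(s),\qquad s>0.\label{Rmon}
\end{equation}
Let $x$ and $x'$ be the points that correspond to $s$ for the
parameters $\be$ and $\be+1$, and put
$\lambda=(\be+\frac32)/(\be+1)$. Bernoulli's inequality gives
\[
\lambda^{2n}\ge1+\frac n{\be+1}=\frac{(\be+2)_n}{(\be+1)_n}.
\]
Comparing the series (\ref{tau}) term by term, we obtain
$\tau_{\be+1}(\lambda^2J)\ge\tau_\be(J)$, so that $x'\le\lambda x$.
Now (\ref{amos}) yields
\begin{align*}
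\varphi_{\be+1}(x')&<b_{\be+3/2}(\lambda x)=b_{\be+1}(x)
<\varphi_\be(x),\\
\chi_{\be+1}(x')&<b_{\be+1}(\lambda x)<b_{\be+1/2}(x)
\le\chi_\be(x).
\end{align*}
In the second line we used $(\be+1)/\lambda>\be+\frac12$. In view of
(\ref{R}), these two lines prove (\ref{Rmon}).

By (\ref{layer}) and (\ref{Rmon}), the sequence $C_p(\al+n)$ is
strictly decreasing in $n$ for $p>1$ and strictly increasing for
$p<1$. The sequence $S_0(\al+n)$ is strictly increasing. This gives
the right inequalities in (\ref{main1})--(\ref{main3}). They are
strict unless $\si_0=1$, that is, unless $\si$ is the ground state.
For that state all members coincide by (\ref{const}).

It remains to prove the left inequality in (\ref{main3}). For $p>1$
and $0\le u\le1$ we have $-u\ln u\ge(u-u^p)/(p-1)$. Moreover,
(\ref{main1}) and convexity give
$\|u_\si\|_p^p\le\sum_n\si_nC_p(\al+n)^p$. Using (\ref{ru}) and
(\ref{layer}), we obtain
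\[
S(\si)\ge\frac{1-\|u_\si\|_p^p}{p-1}
\ge\sum_{n=0}^\infty\si_n\int_0^\infty e^{-ps}R_{\al+n}(s)\,ds.
\]
As $p$ decreases to $1$, the right side increases to
$\sum_n\si_nS_0(\al+n)$. The proof of
(\ref{main1})--(\ref{main3}) is complete.

\medskip
Let us draw some consequences, beginning with the size of the
constants. By (\ref{amos}) we have $\varphi_{\be+1}<\varphi_\be$,
which means $F_\be F_\be''<(F_\be')^2$. Thus $\tau_\be$ is concave,
and $x\varphi_\be(x)/2=J\tau_\be'(J)\le\tau_\be(J)$. For $\be>0$ we
also have $\chi_\be(x)<x/(2\be)$, so (\ref{R}) gives
$1-s/\be<R_\be(s)<1$. Therefore
\begin{equation}
1-\frac1\be<S_0(\be)<1\quad(\be>0),\qquad\quad
\lim_{\be\to\infty}C_p(\be)=p^{-1/p}.\label{size}
\end{equation}
The limiting values are Lieb's constants for the oscillator.

For $\al=-\frac12$, the case of the even coherent states, the ground
state has Husimi function $1/\cosh x$ and distribution $e^{-x}dx$. The
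sharp bounds become
\begin{equation}
S(\si)\ge\int_0^\infty e^{-x}\ln\cosh x\,dx=\frac\pi2-1,\qquad
\int u_\si^2\,d\mu\le\ln2.
\end{equation}
For $\al=\frac12$, the odd coherent states, the corresponding data are
$x/\sinh x$ and $xe^{-x}dx$, and we find
$\int u_\si^2\,d\mu\le\zeta(3)/2$.

Next, (\ref{main3}) contains the remainder estimate
\begin{equation}
S(\si)-S_0(\al)\ge\big[S_0(\al+1)-S_0(\al)\big]\,(1-\si_0),
\label{stab}
\end{equation}
whose constant is strictly positive. The order in $1-\si_0$ is
optimal. Indeed, the positivity of relative entropy gives
$S(\si)\le\int u_\si\,\tau_\al(|z|^2)\,d\mu$. For states supported on
the two lowest levels, this integral equals $S_0(\al)$ plus a finite
constant times $1-\si_0$.

The refined bound in (\ref{main1}) also becomes exact far from the
ground state. Take for $\si$ the coherent state with label
$\eta_0^2/2$, $\eta_0>0$, and write $z=\eta^2/2$ with
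$\mathrm{Re}\,\eta>0$. Then
\[
u_\si=\frac{|I_\al(\eta_0\eta)|^2}{I_\al(\eta_0^2)\,I_\al(|\eta|^2)},
\qquad
d\mu=2|\eta|^2I_\al(|\eta|^2)K_\al(|\eta|^2)\,\frac{d^2\eta}{\pi}.
\]
As $\eta_0\to\infty$ with $\eta-\eta_0$ fixed, these tend to
$e^{-|\eta-\eta_0|^2}$ and $d^2\eta/\pi$. Fatou's lemma gives
$\liminf\|u_\si\|_p\ge p^{-1/p}$. Each $\si_n$ tends to zero, so by
(\ref{size}) the middle member of (\ref{main1}) tends to $p^{-1/p}$.
The first two members of (\ref{main1}) therefore have the same limit.

Finally, (\ref{main1}) can be written as a weighted form of the
resolution of unity. For $g\ge0$ in $L^q(d\mu)$, with $1/p+1/q=1$,
H\"older's inequality gives the operator bound
\begin{equation}
\int g(z)\,\ket{z,\al}\bra{z,\al}\,d\mu\le\|g\|_q\;C_p(\al+N).
\label{op}
\end{equation}
For $g=e^{-(p-1)\tau_\al(|z|^2)}$ the two sides have the same
expectation in the ground state. Thus $C_p(\al)$ is the exact norm of
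Barut-Girardello quantization, as a map from $L^q(d\mu)$ to the
bounded operators.

We note that the induction also applies to the oscillator, with
$F_\be=e^J$ and $w_\be=e^{-J}$ for every $\be$. Then (\ref{tail}) is
an equality, and (\ref{poly}) and its reverse are the inequalities of
Lieb and Carlen \cite{lie,car}.

\section{Gazeau-Klauder coherent states}
The Gazeau-Klauder states of $H$ are \cite{gk,jel}
\begin{equation}
\ket{J,\ga}=F_\al(J)^{-1/2}\sum_{n=0}^\infty
\frac{J^{n/2}e^{-ie_n\ga}}{\sqrt{n!\,\Ga(n+\al+1)}}\,\ket{\psi_n^\al}
=e^{-i\ga H}\ket{\sqrt J,\al},
\end{equation}
with $J\ge0$ and $\ga$ real. They resolve unity for the integration
\begin{equation}
\int(\cdots)\,d\mu(J,\ga)=\int_0^\infty k_\al(J)
\Big[\lim_{T\to\infty}\frac1{2T}\int_{-T}^T(\cdots)\,d\ga\Big]dJ.
\label{gkmeas}
\end{equation}

Suppose first that $\sqrt J$ is replaced by a complex label $z$, as in
the comparison made in \cite{jel}. For each $\ga$, the Husimi function
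of $\si$ in the family $e^{-i\ga H}\ket{z,\al}$ is the
Barut-Girardello Husimi function of $e^{i\ga H}\si e^{-i\ga H}$. This
state has the same populations as $\si$. Hence
(\ref{main1})--(\ref{main3}) hold for each $\ga$ and every
$\al\ge-\frac12$.

For real $J$ the phase of $z$ is no longer integrated over, and it
must be recovered from the mean over $\ga$. Put
\[
v_\si(J,\ga)=\bra{J,\ga}\si\ket{J,\ga},\qquad
\si^{(\phi)}=e^{i\phi N^2}\si\,e^{-i\phi N^2}.
\]
Since $H=N^2+\al N$, we have
\begin{equation}
v_\si(J,\ga)=G_J(\al\ga,\ga),\qquad
G_J(\theta,\phi)=u_{\si^{(\phi)}}\big(\sqrt Je^{-i\theta}\big).
\end{equation}
The function $G_J$ is $2\pi$-periodic in each variable. It is
continuous, because the vector
$e^{-i\phi N^2-i\theta N}\ket{\sqrt J,\al}$ depends continuously on
$(\theta,\phi)$.

Let $\al$ be irrational. By the Kronecker-Weyl theorem, the mean of a
continuous function along the line $(\al\ga,\ga)$ equals its mean over
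the torus. For every continuous $\Phi\ge0$ on $[0,1]$, Tonelli's
theorem then gives
\begin{equation}
\int\Phi(v_\si)\,d\mu(J,\ga)
=\frac1{2\pi}\int_0^{2\pi}d\phi\int\Phi\big(u_{\si^{(\phi)}}\big)\,d\mu.
\end{equation}
All the states $\si^{(\phi)}$ have the populations $\si_n$. We take
$\Phi(u)=u^p$ or $\Phi(u)=-u\ln u$ and apply the result of section 3
for each $\phi$. We conclude that {\em for irrational $\al>-\frac12$
and every density operator $\si$,}
\begin{align}
\Big(\int v_\si^p\,d\mu(J,\ga)\Big)^{1/p}
&\le\sum_{n=0}^\infty\si_nC_p(\al+n)\le C_p(\al),\qquad p>1,
\label{gk1}\\
-\int v_\si\ln v_\si\,d\mu(J,\ga)
&\ge\sum_{n=0}^\infty\si_nS_0(\al+n)\ge S_0(\al),\label{gk2}
\end{align}
{\em and both inequalities in {\rm(\ref{gk1})} are reversed for
$0<p<1$.}

The ground state has $v_\si=e^{-\tau_\al(J)}$. So the constants are
again optimal, and by the strict monotonicity in $n$ no other state
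attains them. The remainder estimate (\ref{stab}) carries over as
well.

\section{Klauder-Perelomov coherent states}
For $\al>0$ the third family and its measure are
\begin{gather*}
\ket{z,\al}_{\rm KP}=(1-|z|^2)^{\frac{\al+1}2}\sum_{n=0}^\infty
\sqrt{\frac{(\al+1)_n}{n!}}\;z^n\ket{\psi_n^\al},\\
d\mu_{\rm KP}=\frac\al\pi\,\frac{d^2z}{(1-|z|^2)^2},\qquad|z|<1.
\end{gather*}
Here the sharp bounds are already known, and we quote them for
comparison. By Kulikov's theorem \cite{kul,fra}, the Husimi function
$u$ of any state satisfies
\begin{equation}
\int u^p\,d\mu_{\rm KP}\le\frac{\al}{p(\al+1)-1}\quad(p>1),\qquad
-\int u\ln u\,d\mu_{\rm KP}\ge1+\frac1\al,
\end{equation}
with equality for every $\ket{z,\al}_{\rm KP}$. Together with
(\ref{size}), this places the minimal entropies on opposite sides of
the oscillator value:
\begin{equation}
1-\frac1\al<S_0(\al)<1<1+\frac1\al.
\end{equation}

The extremal states differ too. All Klauder-Perelomov states minimize
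their entropy, since $SU(1,1)$ permutes them and preserves the
measure. By (\ref{stab}), a Barut-Girardello state with $z\ne0$
exceeds the minimum of its own entropy by at least
\[
\big[S_0(\al+1)-S_0(\al)\big]\big(1-e^{-\tau_\al(|z|^2)}\big)>0.
\]
Wehrl's statement that every coherent state is a minimizer is
therefore false for this family.

\section{Conclusions}
We have extended the resolution of unity for the Laguerre coherent
states to sharp inequalities for all positive powers of the Husimi
function and for the Wehrl entropy. The optimal constants are the
one-dimensional integrals (\ref{const}). They are attained only by the
ground state, and the deficit of any other state is bounded below in
terms of its populations.

Three questions are not settled here. The first is the range
$-1<\al<-\frac12$, where the ratio $k_{\al+1}/k_\al$ is no longer
monotone and our proof of (\ref{tail}) does not apply. The second is
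the validity of (\ref{gk1}) and (\ref{gk2}) for rational $\al$ and
real $J$, when the line used in section 4 closes up on the torus. The
third is whether the ground state remains extremal when $u^p$ is
replaced by an arbitrary convex function of $u$, as it does for the
oscillator \cite{ls}.

\end{document}
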